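\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
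\newcommand{\fm}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Kbar}{\overline K}
\newcommand{\Xbar}{\overline X}
\newcommand{\Tp}{\textup{(T$_p$)}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\numberwithin{equation}{section}

\title{Uniform degree bounds for 0-cycles over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The index of a variety is the greatest common divisor of the degrees of its closed points. Let $K$ be the function field of a curve over $\overline{\F}_p$. Assuming the Tate conjecture for divisors on surfaces, we show that the prime-to-$p$ part of the index of any smooth, geometrically integral $X\subset\PP^n_K$ is computed by closed points whose degrees are bounded in terms of $n$ and $\deg X$ alone. By a theorem of Voisin, there is no such bound over general fields, even for quartic threefolds. The proof extends Schoen's strategy for the integral Tate conjecture to singular models, which we construct with a polarisation of bounded degree on the generic fibre. As an application, we obtain explicit bounds for everywhere locally soluble hypersurfaces, including those of general type.
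\end{abstract}

\maketitle

\section{Introduction}

\subsection{Degree bounds over arbitrary fields.}
Let $X$ be a smooth, projective, geometrically integral variety over a field $K$. Its \emph{index} $\ind(X)$ is the least positive degree of a 0-cycle on $X$. For an integer $N\geq 1$, put
\[
\ind_N(X):=\gcd\{[K(x):K] : x\in X \text{ a closed point with } [K(x):K]\leq N\}.
\]
Then $\ind_N(X)=\ind(X)$ for large $N$, and it is a classical problem to decide how large $N$ has to be. For curves, the Riemann--Roch theorem gives an answer in terms of the genus and the degree. Springer \cite{Spr52} proved that a quadric of index 1 has a rational point, and Coray \cite{Cor76} that a smooth cubic surface of index 1 over a perfect field has a point of degree 1, 4 or 10. The degrees 10 and 4 have since been removed by Voisin \cite{VoiA} and by Alexeev and Schreieder \cite{AS26}. Colliot-Th\'el\`ene \cite{CT20} established bounds of Coray's type for geometrically rational surfaces in characteristic 0.

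These results do not extend to all varieties. Voisin \cite{VoiB} has shown that, as the ground field varies, the least odd degree of a closed point on a quartic threefold of index 1 is unbounded. A bound valid for all varieties must therefore come from the arithmetic of the field.

\begin{question}\label{q:main}
For which fields $K$ is there, for all $n$ and $\delta$, an integer $N$ such that $\ind_N(X)=\ind(X)$ for every smooth, geometrically integral $X\subset\PP^n_K$ of degree at most $\delta$?
\end{question}

Finite fields have this property, by the Lang--Weil estimates.

\subsection{0-cycles over function fields.}
Now let $K$ be the function field of a smooth, projective curve $B$ over $\overline{\F}_p$. Separably rationally connected varieties over $K$ have rational points \cite{dJS03}. For other varieties, the main known source of 0-cycles is the following conjecture.

\begin{conj}[Conjecture \Tp]\label{conj:T}
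For every smooth, projective surface $S$ over a finite field $\F$ of characteristic $p$ and every prime $\ell\neq p$, the Galois invariants of $H^2(S_{\overline{\F}},\Q_\ell(1))$ are spanned by divisor classes.
\end{conj}

Schoen \cite{Sch98} deduced from \Tp{} that the integral Tate conjecture holds for 1-cycles on smooth, projective varieties over $\overline{\F}_p$. Applied to a model of $X$ over $B$, this gives 0-cycles on $X$ (see \cite{CTS10}). Scavia and Suzuki \cite{SS26} have recently obtained versions over the finite field itself, with applications to global function fields, and Tian and Xu \cite{TX26} have treated separably rationally connected varieties.

Schoen's method does not bound the degrees of the points that it produces. It finds them on an ample surface in a smooth, projective model of $X$. Even when such a model exists, the degree of the generic fibre of this surface depends on the bad fibres of the model, and these can be arbitrarily complicated for fixed $n$ and $\delta$. To our knowledge, no bound was known under \Tp{} even for surfaces of a given degree $\delta\geq 4$ in $\PP^3_K$.

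\subsection{Main results}
The aim of this paper is to answer Question \ref{q:main} for these fields, away from the characteristic and conditionally on \Tp.

\begin{thm*}[Theorem \ref{thm:main}]
For all $n,\delta\geq 1$ there is an integer $N=N(n,\delta)$ with the following property. Let $p$ be a prime for which \Tp{} holds, let $K$ be the function field of a curve over $\overline{\F}_p$, and let $X\subset\PP^n_K$ be a smooth, geometrically integral closed subvariety of degree at most $\delta$. Then $\ind_N(X)/\ind(X)$ is a power of $p$. If $p\nmid\deg X$, then $\ind_N(X)=\ind(X)$.
\end{thm*}

There is no assumption on the Kodaira dimension, the fundamental group, the reduction or the local points of $X$, and $N$ depends neither on $p$ nor on $K$. Our method says nothing about the $p$-part of the index when $p\mid\deg X$. Over a global function field, it gives points of bounded degree only after a constant field extension whose degree we do not control.

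The proof has three parts. In \S\ref{sec:orth} and \S\ref{sec:schoen} we carry out Schoen's strategy on a projective model with arbitrary singularities in its special fibres, starting from a homology class on a smooth open subset. In \S\ref{sec:models} we construct such a model and such a class, with a polarisation of controlled degree on $X$. This is possible as soon as $X$ has a regular model in each of whose fibres a few components of small multiplicity generate all the others, in the sense of Definition \ref{def:bounded}. In \S\ref{sec:families} we show that this holds uniformly in families, after an alteration of degree prime to $\ell$.

In \S\ref{sec:app} we give some applications. For everywhere locally soluble hypersurfaces, no alteration is needed and the bound is explicit.

\begin{thm*}[Theorem \ref{thm:hyp}]
Assume \Tp. Let $X\subset\PP^n_K$ be a smooth hypersurface of degree $m\geq 3$, where $n\geq 4$ and $p\nmid m(m-1)$. Suppose that $X$ has a point over every completion of $K$. Then, for every prime $\ell\mid m$, some smooth plane section of $X$ has index prime to $\ell$. In particular, $\ind_N(X)=1$ for $N=m(m+1)/2$.
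\end{thm*}

For instance, if $p\neq 2,5$, then \Tp{} implies that every smooth, everywhere locally soluble quintic threefold over $K$ has a closed point of degree $1$, $2$, $3$, $4$ or $6$.

\subsection{Notation and terminology}
Throughout, $k=\overline{\F}_p$, $B$ is a smooth, projective, connected curve over $k$, $K=k(B)$, and $\ell\neq p$ is a prime, with valuation $\ord_\ell$. For a closed point $v\in B$, we let $\calO_v$ be the henselisation of $\calO_{B,v}$ and $K_v$ its fraction field. A smooth $K$-variety has a $K_v$-point if and only if it has a point over the completion of $K_v$. We write $\Xbar=X_{\Kbar}$. We use $\ind$ and $\ind_N$ also for varieties that are not geometrically connected.

For a vector bundle $\calE$ on $B$, we put $\PP(\calE)=\operatorname{Proj}\operatorname{Sym}\calE$, so that sections of $\calE$ are linear forms. Cohomology is \'etale cohomology. Any $k$-variety is defined over a finite field, whose Galois group acts on its cohomology. We call a class, or a linear form on cohomology, \emph{Tate} if it is fixed by an open subgroup of this group.

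Let $S$ be a smooth, projective surface over $k$. By the Kummer sequence, the cokernel of $\NS(S)\otimes\Z_\ell\to H^2(S,\Z_\ell(1))$ is torsion-free. Hence, under \Tp, every Tate class in $H^2(S,\Z_\ell(1))/\mathrm{torsion}$ is a $\Z_\ell$-linear combination of divisor classes.

\section{Fixed vectors in orthogonal monodromy groups}\label{sec:orth}

In this section we show that a given vector can be approximated by fixed vectors of $g^2$, for $g$ in an open subset of a suitable orthogonal group. The idea of using eigenvalues forced by the determinant for this purpose is Schoen's \cite{Sch98}. We begin with a variant of Deligne's lemma \cite[4.4.2]{Del80} in which the reflections need not be conjugate. We write $r_u$ for the reflection in a non-isotropic vector $u$.

\begin{lemma}\label{lem:refl}
Let $V$ be a non-degenerate quadratic space over a field of characteristic $0$. Let $R$ be a set of non-isotropic vectors which spans $V$ and is not the union of two non-empty, mutually orthogonal subsets. Then the group generated by the $r_u$, for $u\in R$, acts absolutely irreducibly on $V$, and it is either finite or Zariski dense in $\Or(V)$.
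\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. A subspace stable under $r_u$ either contains $u$ or is orthogonal to it, and irreducibility follows. The Zariski closure $M$ of the group is therefore reductive, so the trace form is non-degenerate on its Lie algebra $\fm\subset\so(V)=\bigwedge^2V$. Suppose that $\fm\neq0$.

Let $u$ be any non-isotropic vector with $r_u\in M$. The $(-1)$-eigenspace of $r_u$ on $\fm$ is $u\wedge\fm u$. The trace form is non-degenerate on this eigenspace, so $\fm u$ is a non-degenerate subspace of $u^\perp$. Put $U_u=\langle u\rangle\oplus\fm u$. The Lie algebra generated by $u\wedge\fm u$ is $\so(U_u)$, and hence $\Or(U_u)\subset M$. As $R$ spans $V$, we have $\dim U_u\geq2$ for some $u\in R$.

Choose a non-degenerate subspace $U$ of maximal dimension with $\Or(U)\subset M$; thus $\dim U\geq2$. For every non-isotropic $u\in U$ we have $U_u\supset U$, so $U_u=U$. It follows that $U$ is $\fm$-stable, and so are its translates under $M$.

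If $U\neq V$, there is some $u\in R$ with $U':=r_uU\neq U$. Then $L=U\cap U'$ is an $\so(U)$-stable hyperplane of $U$, so $\dim U=2$ and $L$ is an isotropic line. A generator of $\so(U)$ acts on $L$ by a non-zero scalar and maps $U'$ into $U\cap U'=L$. Its trace on $U'$ is thus non-zero, which is impossible for a skew-adjoint operator on a non-degenerate space. Hence $U=V$.
\end{proof}

\begin{prop}\label{prop:fixed}
Let $V$ be a non-degenerate quadratic space over $\Q_\ell$, and let $G\subset\Or(V)$ be a compact subgroup which acts irreducibly and contains a reflection. Let $\calN\subset V$ be a non-empty open subset. Then there is a non-empty open subset $\Omega\subset G$ such that $\ker(g^2-1)$ meets $\calN$ for every $g\in\Omega$.
\end{prop}

\begin{proof}
Suppose first that $G$ is open in $\Or(V)$.

If $\dim V$ is odd, choose a non-isotropic $w\in\calN$ and an element $g_0\in G\cap\SO(w^\perp)$ without the eigenvalue $1$ on $w^\perp$. This is possible because $w^\perp$ has even dimension and open subgroups of $\SO(w^\perp)$ are Zariski dense. Every element of $\SO(V)$ has the eigenvalue $1$. For $g$ close to $g_0$, this eigenvalue is simple and its eigenline is close to $\Q_\ell w$, so it meets $\calN$.

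If $\dim V$ is even, let $r_u\in G$. Choose $w\in\calN$ whose projection $w'$ to $u^\perp$ is non-isotropic, and put $U=\langle u,w'\rangle$. Take $g_0=r_uh$, where $h\in G\cap\SO(U^\perp)$ has neither of the eigenvalues $\pm1$ on $U^\perp$. Every element of $\Or(V)$ of determinant $-1$ has both eigenvalues $1$ and $-1$. For $g$ close to $g_0$, they are simple and $\ker(g^2-1)$ is a plane close to $U$, so it meets $\calN$.

In general, the set $R=\{u:r_u\in G\}$ spans $V$. Split it into indecomposable, mutually orthogonal parts $R_i$. Their spans give an orthogonal decomposition $V=\bigoplus V_i$, whose summands are permuted by $G$. We may assume that $\calN=\prod\calN_i$ with $\calN_i\subset V_i$. Let $G_i\subset G\cap\Or(V_i)$ be the closed subgroup generated by the reflections in the elements of $R_i$. Let $G'\subset G$ be the open subgroup of elements which preserve every $V_i$ and centralise every finite $G_i$.

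If $G_i$ is finite, then $G'$ acts on $V_i$ by $\pm1$, by Lemma \ref{lem:refl} and Schur's lemma. If $G_i$ is infinite, then Lemma \ref{lem:refl} shows that its Lie algebra is a non-zero $\Or(V_i)$-stable subspace of the irreducible representation $\bigwedge^2V_i$. In this case $G_i$ is open in $\Or(V_i)$, and the first part of the proof gives an open subset $\Omega_i\subset G_i$ adapted to $\calN_i$. Let $\Omega$ be the set of $g\in G'$ such that $g|_{V_i}\in\Omega_i$ whenever $G_i$ is infinite. It is open, and it is non-empty because $G'$ contains all the infinite $G_i$.
\end{proof}

\section{Extending Schoen's strategy to singular models}\label{sec:schoen}

In this section and the next, $X$ is a smooth, projective, connected $K$-variety of dimension $d\geq 1$. We do not assume that it is geometrically connected.

\begin{defn}
A \emph{polarised model} of $X$ consists of a vector bundle $\calE$ on $B$, a closed embedding $X\subset\PP(\calE_K)$, and an open subset $\calU$ of the closure $\calX$ of $X$ in $\PP(\calE)$, such that $\calU$ contains $X$ and is smooth over $k$.
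\end{defn}

For such a model we put
\[
H_2(\calU):=H^{2d}_c(\calU,\Z_\ell(d))=\operatorname{Hom}\bigl(H^2(\calU,\Q_\ell/\Z_\ell(1)),\Q_\ell/\Z_\ell\bigr).
\]
The \emph{degree} of $\alpha\in H_2(\calU)$ is $\deg\alpha=\langle\alpha,F\rangle\in\Z_\ell$, where $F$ is the pullback of the class of a point of $B$. By \cite{Del80}, the weights of $H^2(\calU,\Q_\ell(1))$ are non-negative. We denote its weight 0 subspace by $W_0(\calU)$.

\begin{defn}
A class $\alpha\in H_2(\calU)$ is \emph{admissible} if the linear form $\langle\alpha,-\rangle$ on $W_0(\calU)$ is Tate.
\end{defn}

\begin{defn}
Let $d\geq2$. A projective embedding of $X$ \emph{has double points} if a general linear surface section of $\Xbar$ has a hyperplane section with only finitely many singular points, one of which has multiplicity exactly 2.
\end{defn}

\begin{remark}\label{rem:veronese}
The composite of any embedding with the Veronese embedding of degree $a\geq2$ has double points: use the product of a general linear form and a general form of degree $a-1$.
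\end{remark}

\begin{thm}\label{thm:section}
Assume \Tp. Let $d\geq2$, and take a polarised model of $X$ whose embedding $X\subset\PP(\calE_K)$ has double points. Let $\alpha\in H_2(\calU)$ be admissible, with $\deg\alpha\neq0$. Then there is a smooth curve $D\subset X$, cut out by $d-1$ hyperplanes of $\PP(\calE_K)$ defined over $K$, such that
\[
\ord_\ell\ind(D)\leq\ord_\ell\deg\alpha.
\]
\end{thm}

To prove this, we embed $\PP(\calE)$ in a projective space over $k$ by means of $W=H^0(B,\calE\otimes\calM)$, where $\calM$ is a line bundle of large degree on $B$. However large this degree is, each $s\in W$ cuts out a hyperplane on the generic fibre. Since $W$ spans $(\calE\otimes\calM)_K$ and $k$ is infinite, a general $s\in W$ gives a hyperplane in any prescribed dense open set of hyperplanes of $\PP(\calE_K)$.

\begin{lemma}\label{lem:lef}
Let $d\geq 2$, let $s\in W$ be general or geometrically generic, and put $\calU_s=\calU\cap\{s=0\}$. Then $H_2(\calU_s)\to H_2(\calU)$ is surjective and preserves degrees. If $d\geq3$, every preimage of an admissible class is admissible.
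\end{lemma}

\begin{proof}
We use Deligne's weak Lefschetz theorem for smooth quasi-projective varieties (see \cite[Corollary 3.4.1]{Ktz93}). It says that $H^i(\calU,\Z/\ell)\to H^i(\calU_s,\Z/\ell)$ is bijective for $i<d$ and injective for $i=d$. By d\'evissage, the same holds with coefficients in $\Q_\ell/\Z_\ell$ and in $\Q_\ell$. Take $i=2$.
\end{proof}

Together with Bertini's theorem, this reduces Theorem \ref{thm:section} to the case $d=2$, which we assume for the rest of the section.

Let $P$ be the projective space of lines in $W$, let $\calS\subset\calX\times P$ be the universal hyperplane section, and let $S$ be the geometric generic fibre of $\calS\to P$. Then $S$ is an integral surface. Let $\calI$ be the intersection complex of $\calX$, shifted and twisted so that $\calI|_\calU=\Q_\ell(1)$. As $\calS\to\calX$ is a projective bundle, $\calI$ pulls back to the intersection complexes of $\calS$ and of $S$, normalised in the same way. Put
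\[
H:=H^2(S,\calI)=\IH^2(S,\Q_\ell(1)).
\]

Let $\widetilde S$ be the minimal resolution of the normalisation of $S$. Then $H$ is the orthogonal complement of the exceptional curves in $H^2(\widetilde S,\Q_\ell(1))$, and the intersection form is non-degenerate on it. The resolution is defined over a finite, purely inseparable extension of $k(P)$. It therefore spreads out to a smooth, projective family of resolutions over a finite radicial cover of a dense open subset $P^\circ\subset P$. Such a cover does not change the fundamental group. We shrink $P^\circ$ so that the higher direct images of $\calI$ are lisse on it, and so that its closed points cut out smooth curves on $X$.

\begin{prop}\label{prop:mono}
Suppose that the embedding of $X$ has double points and that $\deg\calM$ is large enough. Then there is an orthogonal decomposition $H=H_0\oplus V$, stable under $\pi_1(P^\circ)$, such that
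\begin{enumerate}[label=(\roman*)]
\item $H_0$ is the space of invariants, and it is the image of $H^2(\calX,\calI)$;
\item $V$ is irreducible, and some element of $\pi_1(P^\circ)$ acts on it as a reflection.
\end{enumerate}
\end{prop}

\begin{proof}
By the decomposition theorem \cite{BBD82}, $H$ is semisimple and its invariants are the image of $H^2(\calS,\calI)$. By the projective bundle formula, this is also the image of $H^2(\calX,\calI)$. Let $V$ be the sum of the non-trivial irreducible subrepresentations of $H$. The Radon transform is a $t$-exact equivalence modulo complexes with constant cohomology sheaves (see \cite{Bry86} and \cite[Ch.~IV]{KW01}). As $\calI[3]$ is a simple perverse sheaf, the perverse cohomology sheaves of its Radon transform have at most one non-constant constituent. Hence $V$ is irreducible or zero, and it remains to find a reflection. We do this by constructing a section $s\in W$ with a single vanishing cycle.

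Let $\Sigma\subset B$ be the finite image of $\calX\setminus\calU$. We first choose $s$ along $\Sigma$. Apply Beilinson's theorem \cite[Theorem 1.3]{Bei16} to the reduction modulo $\ell$ of an integral form of $\calI$. It gives a closed conical subset $C\subset T^*\PP(\calE)$ of dimension $\dim\PP(\calE)$, the singular support, such that $\calI$ is locally acyclic for $\calS\to P$ at every point $(y,s)$ with $ds(y)\notin C$. Since $W$ generates the 1-jets at each point of $\PP(\calE)$, the set
\[
\{(y,s)\in\PP(\calE)\times W: s(y)=0,\ ds(y)\in C\}
\]
has dimension $\dim W-1$. So there is some $s_\Sigma\in W$ outside its projection. Any $s$ which agrees with $s_\Sigma$ on the divisor $2\Sigma$ has the same 1-jets as $s_\Sigma$ at all points above $\Sigma$. Local acyclicity thus holds at $(y,s)$ for all $y$ above $\Sigma$.

Next we choose $s$ along one good fibre. By spreading out, there are a point $b\in B\setminus\Sigma$ with $\calX_b$ smooth and a linear form $s_0$ whose zero locus on $\calX_b$ has finitely many singular points, one of which, say $x$, has a non-zero quadratic part $q$. Let $t$ be a local parameter at $b$, and consider a jet $s_0+ts_1+t^2s_2$ along $3b$, where $s_1$ vanishes at $x$ and at none of the other singular points. The zero locus in $\calX$ of a section with this jet has $x$ as its only singular point above $b$. Its quadratic part at $x$ is
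\[
q+t\,ds_1(x)+s_2(x)t^2 .
\]
For general $s_1$ and $s_2$, this defines a smooth conic, whether or not $q$ is a square.

For $\deg\calM$ large, the sections $s\in W$ with the chosen restrictions to $2\Sigma$ and $3b$ form a non-empty affine space under $H^0(B,\calE\otimes\calM(-2\Sigma-3b))$. The latter space generates the 1-jets at all points not above $\Sigma\cup\{b\}$. So the zero locus $\calS_s$ of a general such $s$ is smooth at all these points. For this $s$, local acyclicity holds at every point of $\calS_s$ other than $x$, which is an ordinary quadratic singularity.

Take a line in $P$ through $s$ which meets $P^\circ$ and does not have $x$ as a base point. The total space of this pencil is regular at $x$. Its vanishing cycles at $s$ give an exact sequence, equivariant for the inertia group,
\[
H^2(\calS_s,\calI)\longrightarrow H\longrightarrow\Phi\longrightarrow H^3(\calS_s,\calI).
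\]
By \cite[Exp.~XV, \S\S2--3]{SGA7}, which includes the case $p=2$, the space $\Phi$ has dimension 1 and inertia acts on it by a character of order exactly 2. Inertia acts trivially on the two outer terms. Hence $H\to\Phi$ is surjective, and some element of inertia fixes a hyperplane of $H$ pointwise and has determinant $-1$. This element is a reflection. It fixes $H_0$, so it is a reflection of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:section}]
Let $\Lambda=H^2(\widetilde S,\Z_\ell(1))/\mathrm{torsion}$. By Lemma \ref{lem:lef}, the class $\alpha$ lifts to $H^2_c(S\cap\calU,\Z_\ell(1))$. Let $\beta\in\Lambda$ be the image of a lift. Then $\beta\cdot F=\deg\alpha$. Moreover $\beta$ is orthogonal to the exceptional curves, so we can write $\beta=\beta_0+\beta_V$ with $\beta_0\in H_0$ and $\beta_V\in V$.

For $\gamma\in H^2(\calX,\calI)$ we have
\[
\beta_0\cdot\gamma|_S=\beta\cdot\gamma|_S=\langle\alpha,\gamma|_\calU\rangle .
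\]
The group $H^2(\calX,\calI)$ is pure of weight 0 by \cite{BBD82}, so $\gamma|_\calU\in W_0(\calU)$. Since $\alpha$ is admissible and the form on $H_0$ is non-degenerate, $\beta_0$ is a Tate class.

Descend all the data to a finite field $\F$ over which $\beta_0$ is Galois invariant. The group $\pi_1(P^\circ_\F)$ acts on $\Lambda$, fixes $\beta_0$ and $F$, and preserves $V$. Let $G$ be its image in $\Or(V)$. Choose $j>\ord_\ell\deg\alpha$, and put $\calN=\beta_V+\ell^j(\Lambda\cap V)$. By Proposition \ref{prop:mono}, we can apply Proposition \ref{prop:fixed}, and we obtain an open subset $\Omega\subset G$. By the Chebotarev density theorem, some closed point $s$ of $P^\circ_\F$ has a Frobenius element with image in $\Omega$. The square of this element fixes a vector
\[
\beta'\in\beta_0+\calN\subset\beta+\ell^j\Lambda .
\]

Thus $\beta'$ is an integral Tate class on the resolution $\widetilde S_s$ of the fibre of $\calS$ at a $k$-point above $s$, and $\ord_\ell(\beta'\cdot F)=\ord_\ell\deg\alpha$. By \Tp, there is a divisor $\Gamma$ on $\widetilde S_s$ with $\ord_\ell(\Gamma\cdot F)\leq\ord_\ell\deg\alpha$. The generic fibre of $\widetilde S_s\to B$ is a smooth hyperplane section $D$ of $X$, and $\Gamma$ restricts to a 0-cycle of degree $\Gamma\cdot F$ on $D$.
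\end{proof}

\section{Polarised models of bounded degree}\label{sec:models}

To use Theorem \ref{thm:section}, we need an admissible class of degree $\ind(X)$ on a model whose polarisation has small degree on $X$. A regular, proper model carries such a class, but need not have such a polarisation. We will replace it by a singular model which retains only a few multisections of each bad fibre.

\begin{defn}\label{def:bounded}
Let $\calY\to B$ be a regular, proper, flat model of $X$. For a closed point $v\in B$, let $C_v(\calY)$ be the free abelian group on the irreducible components $E$ of $\calY_v$, modulo the relations $\sum_E(\Gamma\cdot E)[E]=0$ for all curves $\Gamma\subset\calY_v$. We say that $\calY$ is \emph{$e$-bounded} if, for every $v$, the group $C_v(\calY)$ is generated by a set of components whose multiplicities in $\calY_v$ have sum at most $e$.
\end{defn}

The next lemma is a form of N\'eron's smoothening process \cite[Ch.~3]{BLR90}. We realise all the dilatations at once by changing a lattice in a fixed space of forms. Let $X\subset\PP^n_K$, and let $L_a\subset H^0(X,\calO(a))$ be the image of the forms of degree $a$.

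\begin{lemma}\label{lem:lattice}
Let $y\subset X_{K_v}$ be a non-empty, reduced, finite subscheme of degree at most $a$. There is an $\calO_v$-lattice $L\subset L_a\otimes_KK_v$ such that the closure $\calX_L$ of $X_{K_v}$ in $\PP(L)$ is regular along the closure of $y$, and the closure of $y$ is itself regular. Given a proper model $\calY$ of $X$, we can also arrange that the rational map $\calX_L\dashrightarrow\calY_{\calO_v}$ is defined along the closure of $y$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformiser of $\calO_v$, and let $\calO_y$ be the integral closure of $\calO_v$ in the algebra of functions on $y$. It is a product of discrete valuation rings, finite over $\calO_v$. Choose a linear form $x_0$ which vanishes nowhere on $y$, and let $R$ be the coordinate ring of $X_{K_v}\cap\{x_0\neq0\}$. Dividing by $x_0^a$, we identify $L_a\otimes K_v$ with the space of polynomials of degree at most $a$ in $R$. As $\deg y\leq a$, this space surjects onto $\calO_y[1/\pi]$, and the kernel generates the ideal of $y$ in $R$.

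Choose a lattice $L'\subset L_a\otimes K_v$ which contains 1 and has image $\calO_y$, and let $L''$ be the kernel of $L'\to\calO_y$. Put
\[
A=\calO_v[L']\subset R,\qquad I=\ker(A\to\calO_y),\qquad J=L''A\subset I .
\]
Then $I[1/\pi]=J[1/\pi]$ is the ideal of $y$. Since $X_{K_v}$ is regular, $J/IJ$ is a finitely generated $\calO_y$-module of constant rank $d$. So $J$ has generators $f_1,\dots,f_r$ such that $f_{d+1},\dots,f_r$ are torsion in $J/IJ$. Choose $c$ such that $\pi^cI\subset J$ and $\pi^cf_i\in J^2$ for $i>d$.

For $M\geq c$, take $L=L'+\pi^{-M}L''$. The chart of $\calX_L$ on which the section 1 does not vanish is the spectrum of $A_M=A[\pi^{-M}J]$. The kernel $I_M$ of the surjection $A_M\to\calO_y$ is generated by the elements $\pi^{-M}f_i$. For $i>d$ we have
\[
\pi^{-M}f_i\in\pi^{M-c}(\pi^{-M}J)^2\subset I_M^2,
\]
so $I_M/I_M^2$ is generated by $d$ elements. At a closed point of $\Spec\calO_y$, the local ring of $A_M$ therefore has embedding dimension at most $d+1$. It has dimension $d+1$, so it is regular.

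For the last assertion, let $y_1$ be a point of $y$, and take an affine open subset of $\calY_{\calO_v}$ containing its closure. Each of the finitely many generators $g$ of its coordinate ring is regular at $y_1$ and has an integral value there. Write $g=g'/g''$, where $g',g''\in R$ vanish at the other points of $y$ and $g''(y_1)=1$. Both $g'$ and $g''$ lie in $A+J[1/\pi]$, hence in $A_M$ for $M$ large, and $g''$ is a unit along the closure of $y_1$.
\end{proof}

\begin{prop}\label{prop:curve}
Assume \Tp. Suppose that $X\subset\PP^n_K$ has an $e$-bounded model, where $e\geq2$. Then there is a smooth curve $D\subset X$, cut out by $d-1$ hypersurfaces of degree $e$ defined over $K$, such that $\ord_\ell\ind(D)=\ord_\ell\ind(X)$.
\end{prop}

\begin{proof}
We may assume that $d\geq2$. Let $\calY$ be an $e$-bounded model. Choose a finite set $\Sigma\subset B$ such that, over $B\setminus\Sigma$, the model $\calY$ is the closure of $X$ in $\PP^n\times(B\setminus\Sigma)$. For each $v\in\Sigma$, select a set of components of $\calY_v$ as in Definition \ref{def:bounded}. Let $Z$ be the closure in $\calY$ of a 0-cycle of degree $\ind(X)$. After adding to $Z$ a 1-cycle supported above $\Sigma$, we may assume that $Z\cdot E=0$ for every component $E$ above $\Sigma$ which was not selected.

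For each selected $E\subset\calY_v$, take a smooth curve germ transverse to $E$ at a general point. It defines a regular closed subscheme $Y_E\subset\calY_{\calO_v}$, finite over $\calO_v$, whose degree is the multiplicity of $E$. The generic points of the $Y_E$ form a subscheme of $X_{K_v}$ of degree at most $e$. Lemma \ref{lem:lattice} attaches to it a lattice in $L_e\otimes K_v$. These lattices, together with the standard lattice of forms over $B\setminus\Sigma$, define a vector bundle $\calE$ with $\calE_K=L_e$.

Let $\calX$ be the closure of $X$ in $\PP(\calE)$, and let $\calU\subset\calX$ be the open subset on which $\calX$ is regular and the rational map $\varphi\colon\calX\dashrightarrow\calY$ is defined. Both conditions can be checked after base change to the $\calO_v$. Thus $\varphi\colon\calU\to\calY$ is an isomorphism over $B\setminus\Sigma$, and each $Y_E$ lifts isomorphically to a closed subscheme of $\calU_{\calO_v}$.

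We claim that the class of $Z$ equals $\varphi_*\alpha$ for some $\alpha\in H_2(\calU)$. As $\calU$ and $\calY$ are smooth of the same dimension, there is a trace map $R\varphi_!\Z_\ell(d)\to\Z_\ell(d)$. Its cone $Q$ is supported above $\Sigma$. We get an exact sequence
\[
H_2(\calU)\xrightarrow{\ \varphi_*\ }H^{2d}(\calY,\Z_\ell(d))\longrightarrow\bigoplus_{v\in\Sigma}H^{2d}(\calY_{\calO_v},Q).
\]
It therefore suffices to show that, for each $v\in\Sigma$, the class of $Z$ on $\calY_{\calO_v}$ comes from the group $H^{2d}(\calY_{\calO_v},R\varphi_!\Z_\ell(d))$. By proper base change,
\[
H^{2d}(\calY_{\calO_v},\Z_\ell(d))=H^{2d}(\calY_v,\Z_\ell(d))=\bigoplus_E\Z_\ell ,
\]
and the class of a 1-cycle is the vector of its intersection numbers with the components $E$. So $Z$ has the same class as $\sum(Z\cdot E)Y_E$, where the sum runs over the selected components. The lift of $Y_E$ to $\calU_{\calO_v}$ is proper over $\calO_v$. Hence it has a cycle class in $H^{2d}(\calY_{\calO_v},R\varphi_!\Z_\ell(d))$, whose trace is the class of $Y_E$. This proves the claim, and we have $\deg\alpha=Z\cdot F=\ind(X)$.

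It remains to see that $\alpha$ is admissible. Let $\calU'\subset\calU$ be the part above $B\setminus\Sigma$. As $\calY$ is a smooth compactification of $\calU'$, the space $W_0(\calU')$ is the image of $H^2(\calY,\Q_\ell(1))$. The kernel of $H^2(\calU,\Q_\ell(1))\to H^2(\calU',\Q_\ell(1))$ is spanned by divisor classes. Hence $W_0(\calU)$ is the sum of $\varphi^*H^2(\calY,\Q_\ell(1))$ and a space of divisor classes. On the first summand, $\langle\alpha,-\rangle$ is given by the cycle $Z$, so it is Tate. On the second, an open subgroup of the Galois group acts trivially, so every linear form is Tate.

By Remark \ref{rem:veronese} and Theorem \ref{thm:section}, there is a curve $D$ of the required kind with $\ord_\ell\ind(D)\leq\ord_\ell\ind(X)$. Equality holds because $\ind(X)$ divides $\ind(D)$.
\end{proof}

\section{Bounded models in families}\label{sec:families}

In this section we construct $e$-bounded models with $e$ uniform in a family, and we prove the main theorem. We make the whole family log smooth, and only then restrict it to $B$. Denef \cite{Den19} used toroidal models of families in a similar way to study local points of their fibres. We need the following form of Gabber's theorem.

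\begin{thm}[{\cite[Theorem 3.5]{IT14}}]\label{thm:gabber}
Let $\calV\to T$ be a surjective morphism of integral, projective $\Z[1/\ell]$-schemes. There are projective alterations $\calV'\to\calV$ and $T'\to T$ of degree prime to $\ell$, with $\calV'$ and $T'$ regular and integral, a compatible morphism $f\colon\calV'\to T'$, and a strict normal crossings divisor $\Delta\subset T'$, such that $\Theta=f^{-1}(\Delta)_{\mathrm{red}}$ is a strict normal crossings divisor and $f\colon(\calV',\Theta)\to(T',\Delta)$ is log smooth.
\end{thm}

The uniformity comes from an elementary fact about cones.

\begin{lemma}\label{lem:cone}
Let $A$ be an $s\times r$ matrix of non-negative integers with no zero column. There is a constant $c_A$ with the following property. For $b\in\Z^s_{>0}$, put
\[
\Lambda_b=\{(a,h)\in\Z^r\times\Z:Aa=hb\},
\]
and suppose that $\Lambda_b$ has an element with all coordinates positive. Then $\Lambda_b$ is generated by at most $r+2$ elements $(a,h)$ with non-negative coordinates and $h\leq c_A$.
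\end{lemma}

\begin{proof}
The set $\Pi=\{a\in\R^r_{\geq0}:Aa=b\}$ is a non-empty polytope with at most $2^r$ vertices. By Cramer's rule, the vertices lie in $m^{-1}\Z^r$, for an integer $m\geq1$ depending only on $A$. Let $u\in\Lambda_b$ be the sum of the elements $(ma,m)$ over all vertices $a$. No coordinate vanishes identically on $\Pi$, so all coordinates of $u$ are at least 1. The last one is at most $2^rm$.

The group $\Lambda_b$ is generated by a fixed basis of $(\ker A\cap\Z^r)\times\{0\}$ and an element $(a_0,h_0)$ with $h_0>0$ minimal. Here $h_0\leq m$. After translating by $\ker A\cap\Z^r$, we may assume that the distance from $a_0$ to $h_0\Pi$ is bounded in terms of $A$. All coordinates of these generators are then at least $-c$, for an integer $c\geq0$ depending only on $A$. Add $cu$ to each generator, and adjoin $u$.
\end{proof}

\begin{prop}\label{prop:toroidal}
Let $f\colon(\calV',\Theta)\to(T',\Delta)$ be as in Theorem \ref{thm:gabber}. There is an integer $e$, depending only on $f$, such that for every $p\neq\ell$, every $K=k(B)$ and every $t\in(T'\setminus\Delta)(K)$, each connected component $X$ of $\calV'_t$ has an $e$-bounded model.
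\end{prop}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $f$. Fix a projective embedding of $\calV'$. The morphism $f$ is smooth over $T'\setminus\Delta$, so $X$ is smooth and its degree $\delta$ is bounded. Let $d=\dim X$.

Extend $t$ to a morphism $B\to T'$, and give $B$ the log structure defined by $\Sigma=t^{-1}(\Delta)$. Form the fibre product of $\calV'$ and $B$ over $T'$ in the category of fine and saturated Zariski log schemes. It is proper and log smooth over $B$, hence log regular and in particular normal \cite{Kat94}. Let $\calY_0$ be its connected component containing $X$. This is the normalisation of the closure $\calY_1$ of $X$ in the ordinary fibre product. For $v\notin\Sigma$, the fibre $\calY_{0,v}$ is smooth with at most $\delta$ components. Now fix $v\in\Sigma$.

\emph{The cones.} Let $y\in\calY_{0,v}$ have image $x\in\calV'$. Let $\Theta_1,\dots,\Theta_r$ be the components of $\Theta$ through $x$, and let $\Delta_1,\dots,\Delta_s$ be those of $\Delta$ through $t(v)$. Let $A_{ji}$ be the multiplicity of $\Theta_i$ in $f^*\Delta_j$, and let $b_j$ be the multiplicity of $v$ in $t^*\Delta_j$. Only finitely many matrices $A$ occur, and none has a zero column. The characteristic monoid of $\calY_0$ at $y$ is the saturation of $\mathbb N^r\oplus_{\mathbb N^s}\mathbb N$, modulo torsion. Its dual is the cone
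\[
\sigma=\{(a,h)\in\R^{r}_{\geq0}\times\R_{\geq0}:Aa=hb\}
\]
with the lattice $\Lambda_b$ of Lemma \ref{lem:cone}. All coordinates are positive in the interior of $\sigma$, because the corresponding functions vanish at $y$.

\emph{The number of strata.} Fix a set of components of $\Theta$, and let $\Theta^\circ$ be the locus of points lying on exactly these components. By the description above, the cone $\sigma$ is constant along the preimage of $\Theta^\circ$ in $\calY_{0,v}$. This preimage is thus a disjoint union of log strata, all of dimension $d+1-\dim\sigma$. It is finite and surjective over $\calY_{1,v}\cap\Theta^\circ$, so each of these strata dominates an irreducible component of $\calY_{1,v}\cap\Theta^\circ$. As $\calY_{1,v}$ has degree $\delta$, the number of such components is bounded, by B\'ezout's theorem. Moreover, near $v$ a linear projection gives a finite morphism $\calY_0\to\PP^d\times B$ of degree $\delta$ which factors through $\calY_1$. Its target is normal, so its fibres have at most $\delta$ points. It follows that the number of log strata in $\calY_{0,v}$ is bounded.

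\emph{The model.} For each log stratum above $\Sigma$, choose generators of its lattice as in Lemma \ref{lem:cone}. Subdivide the fan of $\calY_0$ so that all the chosen vectors lie on rays, and then subdivide further to make it regular. By \cite[\S\S9--10]{Kat94} (see also \cite{Niz06}), this defines a proper birational morphism $\calY\to\calY_0$, which is an isomorphism over $B\setminus\Sigma$, with $\calY$ regular. The components $E_\rho$ of $\calY_v$ correspond to the primitive generators $\rho=(a,h)$ of the rays above $v$, and $E_\rho$ has multiplicity $h$. So the components attached to the chosen vectors have bounded total multiplicity. We show that they generate $C_v(\calY)$.

Let $\sigma$ be the cone of a stratum of $\calY_{0,v}$, and let $y$ be a closed point of this stratum. Near $y$, the morphism $\calY\to\calY_0$ is pulled back from the toric modification given by the subdivision of $\sigma$, along a chart sending $y$ to the torus-fixed point. Consider two adjacent maximal cones of this subdivision. Let $\rho_1,\dots,\rho_j$ generate their common wall, and let $\rho'$ and $\rho''$ be their remaining generators. By regularity, there is a relation
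\[
\rho'+\rho''+\sum_i c_i\rho_i=0,\qquad c_i\in\Z .
\]
The wall corresponds to a complete toric curve in the fibre of $\calY$ above $y$. Its intersection numbers with $E_{\rho'}$, $E_{\rho''}$ and $E_{\rho_i}$ are $1$, $1$ and $c_i$, and it meets no other component. Hence
\[
[E_{\rho'}]+[E_{\rho''}]+\sum_ic_i[E_{\rho_i}]=0\quad\text{in }C_v(\calY).
\]
Define a homomorphism $\Lambda_b\to C_v(\calY)$ by $\rho\mapsto[E_\rho]$ on the generators of one maximal cone. Crossing one wall at a time, we find that it sends $\rho$ to $[E_\rho]$ for every ray in $\sigma$. As the chosen vectors generate $\Lambda_b$, each such $[E_\rho]$ is an integral combination of the components attached to them. Every ray above $v$ lies in some $\sigma$, so we are done.
\end{proof}

We also record the bound for curves.

\begin{lemma}\label{lem:RR}
Let $D$ be a smooth, projective curve of degree $\delta$ over a field. Then $\ind_N(D)=\ind(D)$ for $N=3\delta^3$. If $D$ is geometrically connected of genus $g$, we can take $N=\max(g-1,0)+2\delta$.
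\end{lemma}

\begin{proof}
Suppose that $D$ is geometrically connected, and let $i=\ind(D)\leq\delta$. By Riemann--Roch, every multiple of $i$ which is at least $\max(g,1)$ is the degree of an effective divisor. The first two such multiples have greatest common divisor $i$ and are at most $\max(g-1,0)+2\delta$. In general, apply this to each component over its field of constants. That field has degree at most $\delta$, and the genus is at most $\delta^2$.
\end{proof}

\begin{thm}\label{thm:main}
For all $n,\delta\geq 1$ there is an integer $N=N(n,\delta)$ with the following property. Let $p$ be a prime for which \Tp{} holds, let $K$ be the function field of a curve over $\overline{\F}_p$, and let $X\subset\PP^n_K$ be a smooth, geometrically integral closed subvariety of degree at most $\delta$. Then $\ind_N(X)/\ind(X)$ is a power of $p$. If $p\nmid\deg X$, then $\ind_N(X)=\ind(X)$.
\end{thm}

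\begin{proof}
We may assume that $\dim X\geq1$. We will take $N\geq\delta$, so that $\ind_N(X)$ divides $\deg X$. The last assertion then follows from the first, and only the primes $\ell\leq\delta$ need to be considered. Fix one of them. For $p\neq\ell$, we must find a closed point $x\in X$ of bounded degree with $\ord_\ell[K(x):K]\leq\ord_\ell\ind(X)$.

The varieties in question are the fibres of a smooth, projective family $\calV\to T$, where $T$ is a subscheme of the Hilbert scheme which is of finite type over $\Z[1/\ell]$. By noetherian induction, we may assume that $T$ is integral, and we may replace it by any dense open subset. Apply Theorem \ref{thm:gabber} to a projective compactification of $\calV\to T$. After shrinking $T$, the following hold above $T$:
\begin{enumerate}[label=(\roman*)]
\item the divisor $\Delta$ is empty, and $T'\to T$ is finite and flat of degree prime to $\ell$;
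\item the morphism $\calV'\to\calV\times_TT'$ is finite and flat of degree prime to $\ell$ over an open subset which is dense in each fibre over $T'$.
\end{enumerate}

Let $X=\calV_t$ with $t\in T(K)$. By (i), $t$ lifts to a point $t'\in T'(K')$, where $[K':K]$ is bounded and prime to $\ell$. The field $K'$ is again the function field of a curve over $k$. By (ii), the morphism $\calV'_{t'}\to X_{K'}$ of smooth, projective $K'$-varieties has degree prime to $\ell$. Pulling back a 0-cycle class of degree $\ind(X)$, we see that some connected component $X'$ of $\calV'_{t'}$ satisfies $\ord_\ell\ind(X')\leq\ord_\ell\ind(X)$, the index of $X'$ being taken over $K'$.

In a fixed embedding of $\calV'$, the variety $X'$ has bounded degree. By Proposition \ref{prop:toroidal}, it has an $e$-bounded model with $e\geq 2$ bounded. Proposition \ref{prop:curve} gives a smooth curve $D\subset X'$ of bounded degree with $\ord_\ell\ind(D)=\ord_\ell\ind(X')$. By Lemma \ref{lem:RR}, $D$ has a closed point $x'$ of bounded degree such that $\ord_\ell[K'(x'):K']=\ord_\ell\ind(D)$. The degree of its image $x\in X$ divides $[K'(x'):K'][K':K]$, so $x$ has the required properties.
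\end{proof}

\begin{remark}
Conjecture \Tp{} was used only in the last paragraph of the proof of Theorem \ref{thm:section}. We did not use resolution of singularities in dimension greater than 2, except for toroidal singularities.
\end{remark}

\section{Some applications}\label{sec:app}

\subsection{Effective 0-cycles}
On a curve, every sufficiently large multiple of the index is the degree of an effective divisor, with a threshold depending only on the genus. Over $K$ there is a uniform threshold in every dimension.

\begin{cor}
Assume \Tp. Let $X\subset\PP^n_K$ be a smooth, geometrically integral closed subvariety of degree $\delta$ prime to $p$. Then every multiple of $\ind(X)$ which is at least $N(n,\delta)^2$ is the degree of an effective 0-cycle on $X$.
\end{cor}

\begin{proof}
A monoid generated by positive integers at most $N$ contains every multiple of their greatest common divisor which is at least $N^2$. Now apply Theorem \ref{thm:main}.
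\end{proof}

\subsection{Linear sections}
When $X$ has local points, Lemma \ref{lem:lattice} applies with $a=1$. Under suitable assumptions on the cohomology, this gives a Bertini theorem for the index in the given embedding.

\begin{thm}\label{thm:linear}
Assume \Tp. Let $X\subset\PP^n_K$ be a smooth, geometrically integral closed subvariety of dimension at least $2$ whose embedding has double points. Assume that
\begin{enumerate}[label=(\roman*)]
\item $X(K_v)\neq\emptyset$ for every closed point $v\in B$;
\item $H^1(\Xbar,\Z/\ell)=0$;
\item the Galois invariants of $H^2(\Xbar,\Q_\ell(1))$ lie in the span of the divisor classes.
\end{enumerate}
Then some linear section of $X$ over $K$ is a smooth curve of index prime to $\ell$.
\end{thm}

\begin{proof}
Choose a non-empty finite set $\Sigma\subset B$ away from which the closure of $X$ in $\PP^n\times B$ is smooth over $B$. For each $v\in\Sigma$, apply Lemma \ref{lem:lattice} to a $K_v$-point, with $a=1$. As before, we get a vector bundle $\calE$ with $\calE_K=L_1$. Let $\calU$ be the regular locus of the closure of $X$ in $\PP(\calE)$. Then $f\colon\calU\to B$ has a section over every $\calO_v$.

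Put $A=\Q_\ell/\Z_\ell(1)$. Each $\calU_{\calO_v}$ is connected, so $f_*A=A$. By (ii), we have
\[
H^1(\calU_{\calO_v},A)\subset H^1(X_{K_v},A)=H^1(K_v,A).
\]
The inclusion is given by restriction to the local section, so it factors through $H^1(\calO_v,A)=0$. Hence $R^1f_*A=0$, and $H^2(B,A)\to H^2(\calU,A)$ is injective. Dually, there is a class $\alpha\in H_2(\calU)$ of degree 1.

Let $\calU'$ be the part of $\calU$ above the affine curve $B\setminus\Sigma$. By (ii) and the Leray spectral sequence, $H^2(\calU',\Q_\ell(1))$ injects into the Galois invariants of $H^2(\Xbar,\Q_\ell(1))$. By (iii) and a trace argument, these invariants are spanned by classes of divisors defined over $K$. So $H^2(\calU',\Q_\ell(1))$ is spanned by divisor classes, and then so is $H^2(\calU,\Q_\ell(1))$. Thus $\alpha$ is admissible, and Theorem \ref{thm:section} applies.
\end{proof}

\subsection{Hypersurfaces}
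A hypersurface of degree $m\leq n$ in $\PP^n_K$ has a rational point, by Tsen's theorem. The next result has no such restriction on the degree.

\begin{thm}\label{thm:hyp}
Assume \Tp. Let $X\subset\PP^n_K$ be a smooth hypersurface of degree $m\geq 3$, where $n\geq 4$ and $p\nmid m(m-1)$. Suppose that $X$ has a point over every completion of $K$. Then, for every prime $\ell\mid m$, some smooth plane section of $X$ has index prime to $\ell$. In particular, $\ind_N(X)=1$ for $N=m(m+1)/2$.
\end{thm}

\begin{proof}
Conditions (ii) and (iii) of Theorem \ref{thm:linear} hold by the Lefschetz hyperplane theorem. We check that the embedding has double points. Let $S\subset\PP^3_{\Kbar}$ be a smooth surface of degree $m$, with Gauss map $\gamma$. As $\gamma^*\calO(1)=\calO(m-1)$ is ample, $\gamma$ is finite, so every plane section of $S$ has finitely many singular points. Suppose that every tangent plane section has multiplicity at least 3 at its point of tangency. Then $d\gamma=0$, so $\gamma$ factors through Frobenius, and $\calO(m-1)$ is divisible by $p$ in $\operatorname{Pic}(S)$. Intersecting with a plane gives $p\mid m(m-1)$, a contradiction.

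This proves the first assertion. A smooth plane curve of degree $m$ has $g-1+2m=m(m+1)/2$, so the second follows from Lemma \ref{lem:RR} and the fact that $\ind_N(X)$ divides $m$.
\end{proof}

\begin{remark}
If $m$ is a prime power, the plane section in Theorem \ref{thm:hyp} has index 1. It therefore carries an effective divisor of degree $g=(m-1)(m-2)/2$. For $m=5$ this is an effective 0-cycle of degree 6, which gives the statement about quintic threefolds in the introduction.
\end{remark}

\end{document}
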